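\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumitem}
\usepackage{hyperref}

\title{Moore flows and multipointed $d$-spaces: a proof by equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\GFlow}{\mathcal{G}\mathbf{Flow}}
\newcommand{\GdTop}{\mathcal{G}\mathbf{dTop}}
\newcommand{\M}{\mathbb{M}^{\mathcal{G}}}
\newcommand{\LM}{\mathbb{M}_!^{\mathcal{G}}}
\newcommand{\Disk}{\mathbf{D}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\ol}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
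\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{Id}

\begin{document}

\begin{abstract}
We give a short proof of Gaucher's theorem that Moore flows and multipointed $d$-spaces are related by a Quillen equivalence whose unit and counit are invertible on q-cofibrant objects. The proof rests on one estimate: in a compact family of execution paths of a cellular object, the reparametrizations are equicontinuous. The Arzel\`a--Ascoli theorem then makes the inverse of the unit continuous. The path spaces of a pushout of Moore flows never have to be computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

Multipointed $d$-spaces \cite{mdtop} and Moore flows \cite{Moore1} are two topological models of concurrent processes. In the first, execution paths are continuous paths in a space. In the second, they are abstract elements which can be composed and reparametrized. Forgetting the underlying space gives a functor $\M$ from the first model to the second. The subject of this paper is the following theorem of Gaucher.

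\begin{thm}[{\cite[Theorem~1.1]{Moore2}}]\label{main}
Work with $\Delta$-generated spaces, or with $\Delta$-Hausdorff $\Delta$-generated spaces. The functor $\M$ has a left adjoint, and
\[
\LM\dashv\M:\GFlow\leftrightarrows\GdTop
\]
is a Quillen equivalence for the q-model structures. The unit $F\to\M\LM F$ is an isomorphism for every q-cofibrant Moore flow $F$. The counit $\LM\M X\to X$ is an isomorphism for every q-cofibrant multipointed $d$-space $X$.
\end{thm}

The difficulty is to compare two topologies on the set of execution paths of a cellular object. One comes from a colimit of Moore flows, and the other from a mapping space.

The proof in \cite{Moore2} attaches one cell at a time. It writes the path space of a pushout of Moore flows as a colimit of tensor products over a Reedy category, and compares this colimit with the space of geometric paths (Theorems~7.2 and~7.3 there). The comparison uses a description of the execution paths of a colimit (Theorem~3.9) and the path spaces of chains of globes (Proposition~6.3). It also needs two separate compactness results: a bound on the number of cells crossed by a convergent sequence of paths, obtained with achronal slices (Theorems~5.18 and~5.19), and a convergence theorem for reparametrizations, obtained by diagonal extraction (Theorem~6.11).

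A second proof is given in \cite{Moore3}. It keeps this plan and reworks the steps by means of the globular naturalization of a path, with the aim of also allowing non-injective reparametrizations. A footnote in the introduction of \cite{clocks} reports that the unit need not be invertible in that wider setting, and that the Quillen equivalence is recovered by a correction which uses the normalization of paths developed in \cite{clocks}. I know this correction only through that report. The setting here is that of \cite{Moore2}.

The proof below treats all cells at once. We construct $\LM$ so that the unit is surjective by definition. For a cellular Moore flow, the unit is injective because every path is a reparametrized composite of generators, and these data can be read off from its image. The continuity of the inverse comes from one observation: \emph{a path cannot advance by a fixed amount in the time coordinate of a cell without moving by a definite distance}. Hence, in a compact family of paths, the reparametrizations are equicontinuous (Lemma~\ref{equi}). This estimate takes the place of both compactness results above. It shows that all the ways of writing the members of the family in terms of generators form a compact space. The parameter space of the family is a quotient of that space, and the continuity follows. The statements about the counit and the Quillen equivalence are then formal.

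No result of \cite{Moore2,Moore3,clocks} is used in the proof of Theorem~\ref{main}, but several ideas come from earlier work. Proposition~\ref{normal} is the analogue for Moore flows of the normal form of \cite[Theorem~5.9]{Moore2}, written with the naturalization of \cite{Moore3}. Parametrizing paths by chains of closed cells, testing continuity on $[0,1]$ and reducing to finitely many cells are all done in \cite{Moore2}. Naturalization goes back to Raussen \cite{Raussen}, who studied the compactness properties of trace spaces of precubical sets with it. Applying the Arzel\`a--Ascoli theorem to paths parametrized by arc length is classical; here it is applied to the reparametrizations instead. Metrizability of compact subspaces is also used in \cite{clocks}, to handle compact families of traces.

\subsection*{Outline of the paper}

\begin{itemize}[leftmargin=*]
\item Section~\ref{reminder} recalls the two categories, the functor $\M$ and the q-model structures.
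\item Section~\ref{adjoint} constructs the left adjoint $\LM$.
\item Section~\ref{cellular} shows that the unit is one-to-one on a cellular Moore flow.
\item Section~\ref{compact} contains the equicontinuity estimate and deduces the continuity of the inverse of the unit on compact families.
\item Section~\ref{conclusion} completes the proof of Theorem~\ref{main}.
\item Appendix~\ref{kspaces} explains why the same proof applies to $k$-spaces.
\end{itemize}

\subsection*{Prerequisites}

Our reference for model categories is \cite{Hovey}. Compact spaces are Hausdorff by convention. The closed $n$-disk is $\Disk^n$ and its boundary is $\Sph^{n-1}$, with $\Sph^{-1}=\varnothing$.

We write $\Top$ for either of the two categories of spaces in Theorem~\ref{main}. We need the following standard properties \cite[Section~2 and Appendix~B]{leftproper}.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
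\item $\Top$ is cocomplete and cartesian closed. Its internal hom $\TOP(-,-)$ carries the $\Delta$-kelleyfication of the compact-open topology. A subset $A$ of $V\in\Top$ becomes an object of $\Top$, called a \emph{subspace}, by $\Delta$-kelleyfying the relative topology. A set map from an object of $\Top$ to $A$ is continuous if and only if it is continuous as a map to $V$.
\item A set map $f:U\to V$ between objects of $\Top$ is continuous as soon as $f\xi$ is continuous for every continuous $\xi:[0,1]\to U$.
\item If the colimit of a diagram of $\Top$, computed in general topological spaces, is Hausdorff, then it is also the colimit in $\Top$.
\item Locally path-connected metrizable spaces belong to $\Top$ \cite[Proposition~3.11]{CSW}. Finite products of such spaces in $\Top$ therefore carry the ordinary product topology.
\end{enumerate}
From general topology we use the theorems of Tietze and Arzel\`a--Ascoli, and the fact that a Hausdorff space which is a continuous image of a compact metrizable space is metrizable \cite[Corollary~23.2]{Willard}.

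\section{Multipointed \texorpdfstring{$d$}{d}-spaces and Moore flows}
\label{reminder}

\begin{nota}
For $\ell,\ell'>0$, let $\G(\ell,\ell')$ be the space of increasing homeomorphisms $[0,\ell]\to[0,\ell']$, with the topology of uniform convergence. It is a convex subset of a normed space, so (T4) applies to it. Let $\mu_\ell\in\G(\ell,1)$ be the linear map. For $\phi_i\in\G(\ell_i,\ell'_i)$, the map $\phi_1\otimes\phi_2\in\G(\ell_1+\ell_2,\ell'_1+\ell'_2)$ equals $\phi_1(t)$ for $t\leq\ell_1$ and $\ell'_1+\phi_2(t-\ell_1)$ for $t\geq\ell_1$.

The Moore composition of consecutive paths $\gamma_i:[0,\ell_i]\to U$ is their concatenation $\gamma_1*\gamma_2:[0,\ell_1+\ell_2]\to U$. If $\ell_1=\ell_2=1$, put $\gamma_1*_N\gamma_2=(\gamma_1*\gamma_2)\mu_2^{-1}$.
\end{nota}

\begin{defn}[\cite{mdtop}]
A \emph{multipointed $d$-space} $X$ consists of a space $|X|\in\Top$, a subset $X^0\subset|X|$ of \emph{states}, and a set of continuous maps $[0,1]\to|X|$ with endpoints in $X^0$, called \emph{execution paths}. This set must be closed under $*_N$ and under precomposition by $\G(1,1)$. Morphisms are the continuous maps preserving states and execution paths. We write $\GdTop$ for this category.
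\end{defn}

Moore flows are defined in \cite[Section~6]{Moore1} as small semicategories enriched in topological presheaves on $\G$. By the universal property of the tensor product of presheaves, this amounts to the following.

\begin{defn}
A \emph{Moore flow} $F$ consists of a set $F^0$ of \emph{states}, spaces $\P^\ell_{\alpha,\beta}F\in\Top$ of \emph{paths of length $\ell$} for $\alpha,\beta\in F^0$ and $\ell>0$, and continuous maps
\begin{align*}
\P^{\ell'}_{\alpha,\beta}F\times\G(\ell,\ell')&\longrightarrow\P^{\ell}_{\alpha,\beta}F, & (x,\phi)&\longmapsto x\phi,\\
\P^{\ell}_{\alpha,\beta}F\times\P^{\ell'}_{\beta,\gamma}F&\longrightarrow\P^{\ell+\ell'}_{\alpha,\gamma}F, & (x,y)&\longmapsto x*y,
\end{align*}
such that $*$ is associative, $x\id=x$, $(x\phi)\psi=x(\phi\psi)$, and
\begin{equation}\label{interchange}
(x\phi)*(y\psi)=(x*y)(\phi\otimes\psi).
\end{equation}
A morphism is a map on states together with continuous maps on path spaces which preserve the two operations. We write $\GFlow$ for this category.
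\end{defn}

The map $x\mapsto x\mu_\ell$ is a natural homeomorphism $\P^1_{\alpha,\beta}F\cong\P^\ell_{\alpha,\beta}F$, so it is usually enough to consider paths of length $1$. A set is regarded as a Moore flow without paths. The functor $F\mapsto F^0$ preserves colimits: its right adjoint equips a set with one-point path spaces.

A \emph{subflow} of $F$ is given by a set of states and by subspaces of the path spaces between them, closed under the two operations. By (T1), a morphism to $F$ factors through a subflow as soon as it does so on states and on sets of paths.

\begin{nota}\label{globe}
For $Z\in\Top$, the \emph{globe} $\Gl(Z)$ is the Moore flow with states $0$ and $1$, with $\P^\ell_{0,1}\Gl(Z)=\G(\ell,1)\times Z$, and with no other paths. A morphism $\Gl(Z)\to F$ is the same thing as a pair of states $(\alpha,\beta)$ and a continuous map $c:Z\to\P^1_{\alpha,\beta}F$. It sends $(\phi,z)$ to $c(z)\phi$.
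\end{nota}

Let $X$ be a multipointed $d$-space. The Moore flow $\M X$ has set of states $X^0$, and $\P^\ell_{\alpha,\beta}\M X$ is the subspace of $\TOP([0,\ell],|X|)$ formed by the maps $\gamma\phi$, where $\gamma$ is an execution path from $\alpha$ to $\beta$ and $\phi\in\G(\ell,1)$. The operations are precomposition and Moore composition. The latter is well defined because $(\gamma\phi)*(\gamma'\phi')=(\gamma*_N\gamma')\mu_2(\phi\otimes\phi')$. The space $\P^1_{\alpha,\beta}\M X$ is the \emph{space of execution paths} of $X$ from $\alpha$ to $\beta$.

The next statement recalls the model structures to which Theorem~\ref{main} refers. It is all that we import from directed homotopy theory.

\begin{thm}[{\cite[Theorem~6.11 and Section~8]{Moore1}, \cite{mdtop}, \cite[Section~6]{six}}]\label{models}
The category $\GFlow$ is locally presentable. It has a model structure in which a morphism $f:F\to F'$ is
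\begin{itemize}[leftmargin=*]
\item a fibration if and only if all maps $\P^\ell_{\alpha,\beta}F\to\P^\ell_{f(\alpha),f(\beta)}F'$ are Serre fibrations;
\item a weak equivalence if and only if it is bijective on states and all these maps are weak homotopy equivalences.
\end{itemize}
The category $\GdTop$ has a model structure described in the same way in terms of the spaces of execution paths. These are called the q-model structures.
\end{thm}

It follows from these descriptions that
\begin{equation}\label{creates}
\text{$\M$ preserves and reflects fibrations and weak equivalences.}
\end{equation}

\section{From Moore flows to multipointed \texorpdfstring{$d$}{d}-spaces}
\label{adjoint}

For $U\in\Top$, let $\Pi U$ be the image under $\M$ of the space $U$ in which every point is a state and every continuous path is an execution path. Thus $\M X$ is a subflow of $\Pi|X|$ for every multipointed $d$-space $X$.

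\begin{defn}
The \emph{realization} $|F|$ of a Moore flow $F$ is the quotient, taken in $\Top$, of
\[
F^0\sqcup\coprod_{\alpha,\beta,\ell}\P^\ell_{\alpha,\beta}F\times[0,\ell]
\]
by the following identifications, where $x\in\P^\ell_{\alpha,\beta}F$:
\begin{gather*}
(x,0)\sim\alpha,\qquad (x,\ell)\sim\beta,\qquad (x\phi,t)\sim(x,\phi(t)),\\
(x,t)\sim(x*y,t),\qquad (y,t)\sim(x*y,\ell+t).
\end{gather*}
We write $\ol{x}:[0,\ell]\to|F|$ for the path sending $t$ to the class of $(x,t)$.
\end{defn}

\begin{prop}\label{left}
The functor $|-|:\GFlow\to\Top$ is left adjoint to $\Pi$. The functor $\M$ has a left adjoint $\LM$, given as follows: the underlying space of $\LM F$ is $|F|$, its states are the images of the states of $F$, and its execution paths are the $\ol{x}$ with $x$ of length $1$. The unit $\eta_F:F\to\M\LM F$ sends $x$ to $\ol{x}$.
\end{prop}

\begin{proof}
By (T1), a morphism $F\to\Pi U$ consists of a set map $F^0\to U$ and of continuous maps $\P^\ell_{\alpha,\beta}F\times[0,\ell]\to U$ which are compatible with endpoints, reparametrization and composition. These compatibilities are exactly the identifications above. This proves the first assertion.

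The formulas $\ol{x}\phi=\ol{x\phi}$ and $\ol{x}*_N\ol{y}=\ol{(x*y)\mu_2^{-1}}$ show that $\LM F$ is a multipointed $d$-space. A morphism $F\to\Pi|X|$ factors through the subflow $\M X$ if and only if it sends states into $X^0$ and paths of length $1$ to execution paths. This says precisely that its adjoint $|F|\to|X|$ is a morphism $\LM F\to X$.
\end{proof}

\section{Cellular Moore flows}
\label{cellular}

\begin{defn}
A Moore flow $F$ is called \emph{cellular} here if $F=F_\lambda$ for a transfinite sequence $(F_\nu)_{\nu\leq\lambda}$ such that $F_0$ is a set, each $F_\nu\to F_{\nu+1}$ is a pushout of $\Gl(\Sph^{n_\nu-1})\to\Gl(\Disk^{n_\nu})$ for some $n_\nu\geq0$, and $F_\nu=\varinjlim_{\nu'<\nu}F_{\nu'}$ at limit ordinals.
\end{defn}

Fix such an $F$ in this section and the next. All the $F_\nu$ have the same set of states $F^0$. By Notation~\ref{globe}, the $\nu$-th globe provides states $\alpha_\nu,\beta_\nu$ and continuous maps
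\[
c_\nu:\Disk^{n_\nu}\longrightarrow\P^1_{\alpha_\nu,\beta_\nu}F,\qquad
g_\nu:\Disk^{n_\nu}\times[0,1]\longrightarrow|F|,\quad g_\nu(z,t)=\ol{c_\nu(z)}(t).
\]
The \emph{open cell} $e_\nu\subset|F|$ is the image under $g_\nu$ of $O_\nu=(\Disk^{n_\nu}\setminus\Sph^{n_\nu-1})\times{]0,1[}$.

\begin{prop}\label{complex}
The set $|F|$ is the disjoint union of $F^0$ and of the open cells, and each $g_\nu$ is one-to-one on $O_\nu$. The space $|F|$ is Hausdorff, and a compact subset of it meets only finitely many open cells.
\end{prop}

\begin{proof}
Call \emph{cell complex} a space obtained from a discrete space by attaching a transfinite sequence of closed balls along their boundaries, the colimits being computed in general topological spaces. The stated properties are standard for a cell complex $W$; we recall why the last two hold. Let $S\subset W$ meet each open cell in a finite set. Any set map $S\to\mathbb{R}$ extends to a continuous function on $W$, by applying the Tietze theorem to one ball after another. Taking for $S$ a pair of points shows that $W$ is Hausdorff. If a compact subset met infinitely many open cells, we would obtain in the same way a continuous function which is unbounded on it.

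It is therefore enough to show that $|F|$ is a cell complex built on $F^0$, with characteristic maps $g_\nu$. The functor $|-|$ preserves colimits, and $|F_0|$ is the discrete space $F^0$. Let $f:|F_\nu|\to U$ be a map of $\Top$ and put $n=n_\nu$. The attaching map of the globe and $f$ give a map from $\Sph^{n-1}$ to the space of paths of $U$ from $f(\alpha_\nu)$ to $f(\beta_\nu)$. By the adjunction $|-|\dashv\Pi$, extending $f$ to $|F_{\nu+1}|$ amounts to extending this map to $\Disk^n$. This in turn amounts to extending to the ball $\Disk^n\times[0,1]$ the corresponding map on its boundary
\[
(\Sph^{n-1}\times[0,1])\cup(\Disk^n\times\{0,1\}).
\]
So $|F_{\nu+1}|$ is obtained from $|F_\nu|$ by attaching this ball in $\Top$. Since cell complexes are Hausdorff, (T3) shows by transfinite induction that every $|F_\nu|$ is a cell complex of the required form.
\end{proof}

\begin{nota}
A \emph{chain} from $\alpha$ to $\beta$ is a word $w=(\nu_1,\dots,\nu_k)$ of ordinals smaller than $\lambda$, with $k\geq1$, such that $\alpha_{\nu_1}=\alpha$, $\beta_{\nu_k}=\beta$ and $\beta_{\nu_i}=\alpha_{\nu_{i+1}}$ for $i<k$. Put $\Disk_w=\Disk^{n_{\nu_1}}\times\dots\times\Disk^{n_{\nu_k}}$. We have continuous maps
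\begin{align*}
c_w&:\Disk_w\longrightarrow\P^k_{\alpha,\beta}F, & c_w(z)&=c_{\nu_1}(z_1)*\dots*c_{\nu_k}(z_k),\\
g_w&:\Disk_w\times[0,k]\longrightarrow|F|, & g_w(z,s)&=\ol{c_w(z)}(s).
\end{align*}
Thus $g_w(z,i-1+s)=g_{\nu_i}(z_i,s)$ for $s\in[0,1]$. We call $z\in\Disk_w$ \emph{interior} if $z_i\notin\Sph^{n_{\nu_i}-1}$ for all $i$.
\end{nota}

We call a continuous path \emph{regular} if it is constant on no segment of positive length. This is the terminology of \cite{FR} for nonconstant paths.

\begin{prop}\label{normal}
Let $x\in\P^\ell_{\alpha,\beta}F$.
\begin{enumerate}
\item There are a chain $w=(\nu_1,\dots,\nu_k)$ from $\alpha$ to $\beta$, an interior point $z\in\Disk_w$ and a map $\phi\in\G(\ell,k)$ such that $x=c_w(z)\phi$.
\item The path $\ol{x}$ determines $x$.
\item The path $\ol{x}$ is regular.
\end{enumerate}
In particular, $g_\nu(z,-)$ is regular for every $z\in\Disk^{n_\nu}$, including the points of the boundary.
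\end{prop}

\begin{proof}
By \eqref{interchange}, the paths of the form described in (1), together with all the states, form a subflow $F'$ of $F$. We show by induction that $F_\nu\to F$ factors through $F'$. This is clear for $\nu=0$, and at a limit ordinal it follows from the universal property of the colimit. Assume it for $\nu$. If $z\in\Sph^{n_\nu-1}$, then $c_\nu(z)$ comes from $F_\nu$, so it lies in $F'$. For the other $z\in\Disk^{n_\nu}$, it lies in $F'$ by definition. Hence $\Gl(\Disk^{n_\nu})\to F$ factors through $F'$, and so does $F_{\nu+1}\to F$ by the universal property of the pushout. For $\nu=\lambda$ we obtain $F'=F$, which is (1).

Write $x$ as in (1) and put $t_i=\phi^{-1}(i)$ for $0\leq i\leq k$. Then $\ol{x}(t_i)\in F^0$, and
\[
\ol{x}(t)=g_{\nu_i}\big(z_i,\phi(t)-i+1\big)\in e_{\nu_i}\qquad\text{for }t_{i-1}<t<t_i.
\]
By Proposition~\ref{complex}, we have $\ol{x}^{\,-1}(F^0)=\{t_0,\dots,t_k\}$, and for $t_{i-1}<t<t_i$ the point $\ol{x}(t)$ determines $\nu_i$, $z_i$ and $\phi(t)$. This proves (2). It also shows that $\ol{x}$ is one-to-one on each $]t_{i-1},t_i[$, which proves (3).
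\end{proof}

\section{Compact families of execution paths}
\label{compact}

In this section, products and subsets carry their ordinary topologies. They need not be $\Delta$-generated.

Let $K$ be a nonempty compact space, and let $(x_u)_{u\in K}$ be a family of elements of $\P^1_{\alpha,\beta}F$. Assume that the map
\[
H:K\times[0,1]\longrightarrow|F|,\qquad H(u,t)=\ol{x_u}(t)
\]
is continuous. Our goal is to prove that $u\mapsto x_u$ is continuous.

Let $E$ be the set of all $\nu$ such that $e_\nu$ meets the image of $H$. It is finite by Proposition~\ref{complex}. When $x_u$ is written as in Proposition~\ref{normal}(1), the path $\ol{x_u}$ meets every $e_{\nu_i}$, so all letters of the chain belong to $E$. The image of $H$ is therefore contained in
\[
T=\bigcup_{\nu\in E}g_\nu(\Disk^{n_\nu}\times[0,1]).
\]
The space $T$ is Hausdorff and is a continuous image of a compact metrizable space. So its topology is given by a metric $d$.

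For each chain $w=(\nu_1,\dots,\nu_k)$ from $\alpha$ to $\beta$ with letters in $E$, put
\[
B_w=\big\{(u,z,\phi)\in K\times\Disk_w\times\G(1,k)\ \big|\ H(u,t)=g_w(z,\phi(t))\text{ for all }t\in[0,1]\big\}.
\]
Here $z$ is not required to be interior. Let $B$ be the disjoint sum of the spaces $B_w$.

\begin{lem}\label{equi}
For every $\varepsilon\in{]0,1]}$ there is $\delta>0$ such that, for all $w$, all $(u,z,\phi)\in B_w$ and all $a\leq b$ in $[0,1]$,
\[
b-a\leq\delta\quad\Longrightarrow\quad\phi(b)-\phi(a)<2\varepsilon.
\]
\end{lem}

\begin{proof}
Call \emph{$\varepsilon$-arc} a subset of $T$ of the form $g_\nu(\{y\}\times[s,s+\varepsilon])$, where $\nu\in E$, $y\in\Disk^{n_\nu}$ and $s\in[0,1-\varepsilon]$. Its diameter is positive because $g_\nu(y,-)$ is regular. It depends continuously on $(y,s)$ because $g_\nu$ is uniformly continuous. The triples $(\nu,y,s)$ form a compact space, so there is $m>0$ such that every $\varepsilon$-arc has diameter at least $m$.

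The set of triples $(u,t,t')$ with $d(H(u,t),H(u,t'))\geq m$ is compact, and $|t-t'|$ does not vanish on it. Hence there is $\delta>0$ such that
\[
\diam H(\{u\}\times[a,b])<m\qquad\text{whenever }u\in K\text{ and }0\leq b-a\leq\delta.
\]

Now let $(u,z,\phi)\in B_w$ and suppose that $\phi(b)-\phi(a)\geq2\varepsilon$. Then $[\phi(a),\phi(b)]$ contains a segment of length $\varepsilon$ lying between two consecutive integers: take $[j,j+\varepsilon]$ if there is an integer $j$ in $]\phi(a),\phi(a)+\varepsilon[$, and $[\phi(a),\phi(a)+\varepsilon]$ otherwise. Consequently the set
\[
H(\{u\}\times[a,b])=g_w\big(\{z\}\times[\phi(a),\phi(b)]\big)
\]
contains an $\varepsilon$-arc. Its diameter is at least $m$, so $b-a>\delta$.
\end{proof}

\begin{prop}\label{Bcompact}
The space $B$ is compact.
\end{prop}

\begin{proof}
Take the $\delta$ given by Lemma~\ref{equi} for $\varepsilon=1$, and an integer $N\geq1/\delta$. Let $(u,z,\phi)\in B_w$, where $w$ has $k$ letters. Cutting $[0,1]$ into $N$ equal parts gives $k=\phi(1)-\phi(0)<2N$. Since $E$ is finite, only finitely many $B_w$ are nonempty.

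Fix $w$, and let $C$ be the space of all continuous maps $[0,1]\to[0,k]$ with the uniform metric. By Lemma~\ref{equi} and the Arzel\`a--Ascoli theorem, the closure of $B_w$ in $K\times\Disk_w\times C$ is compact. Let $(u,z,\phi)$ belong to this closure. Then $\phi$ is nondecreasing, $\phi(0)=0$, $\phi(1)=k$, and $H(u,t)=g_w(z,\phi(t))$ for all $t$, since these are closed conditions. If $\phi$ were constant on a segment of positive length, then so would be the regular path $H(u,-)=\ol{x_u}$. Hence $\phi\in\G(1,k)$, and $B_w$ is equal to its closure.
\end{proof}

\begin{thm}\label{families}
The map $K\to\P^1_{\alpha,\beta}F$, $u\mapsto x_u$, is continuous.
\end{thm}

\begin{proof}
The projection $p:B\to K$ is surjective by Proposition~\ref{normal}(1). As a continuous surjection between compact spaces, it is a quotient map. For $(u,z,\phi)\in B_w$ we have $\ol{x_u}=\ol{c_w(z)\phi}$, and hence
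\[
x_u=c_w(z)\phi
\]
by Proposition~\ref{normal}(2). The right-hand side is continuous on the product $\Disk_w\times\G(1,k)$ taken in $\Top$, which is the ordinary product by (T4). So the composite of $p$ with $u\mapsto x_u$ is continuous, and the theorem follows.
\end{proof}

The lower bound $m>0$ in Lemma~\ref{equi} needs the regularity of $g_\nu(y,-)$ for boundary points $y$. This regularity can fail if reparametrizations are allowed to be non-injective, which is the setting where the unit is reported in \cite{clocks} not to be invertible in general.

\section{The unit, the counit and the Quillen equivalence}
\label{conclusion}

\begin{thm}\label{unit}
For every cellular Moore flow $F$, the unit $\eta_F:F\to\M\LM F$ is an isomorphism.
\end{thm}

\begin{proof}
The unit is bijective on states by Propositions~\ref{left} and~\ref{complex}. The continuous map
\[
\P^1_{\alpha,\beta}F\longrightarrow\P^1_{\alpha,\beta}\M\LM F,\qquad x\longmapsto\ol{x}
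\]
is then surjective by the construction of $\LM$, and it is injective by Proposition~\ref{normal}(2). Let $\xi$ be a continuous map from $[0,1]$ to its target, and write $\xi(u)=\ol{x_u}$. The map $(u,t)\mapsto\ol{x_u}(t)$ is continuous on $[0,1]\times[0,1]$ by (T1) and (T4). So $u\mapsto x_u$ is continuous by Theorem~\ref{families}. By (T2), the inverse of $x\mapsto\ol{x}$ is continuous. Thus $\eta_F$ is a homeomorphism on the spaces of paths of length $1$, and hence of every length.
\end{proof}

\begin{lem}\label{replacement}
For every Moore flow $F$, there is a trivial fibration $Q\to F$ with $Q$ cellular.
\end{lem}

\begin{proof}
Since $\GFlow$ is locally presentable, the small object argument \cite[Theorem~2.1.14]{Hovey} applies to the maps $\Gl(\Sph^{n-1})\to\Gl(\Disk^n)$ for $n\geq0$. It factors the inclusion of the set of states as $F^0\to Q\to F$, where $Q$ is cellular and $Q\to F$ has the right lifting property with respect to these maps. The morphism $Q\to F$ is bijective on states. By Notation~\ref{globe}, each map $\P^1_{\alpha,\beta}Q\to\P^1_{\alpha,\beta}F$ has the right lifting property with respect to all inclusions $\Sph^{n-1}\subset\Disk^n$. It is therefore a Serre fibration and a weak homotopy equivalence, and the same holds in every length.
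\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The left adjoint is given by Proposition~\ref{left}.

\emph{The unit.} Let $F$ be q-cofibrant. The trivial fibration $Q\to F$ of Lemma~\ref{replacement} has a section. So $\eta_F$ is a retract of $\eta_Q$, which is an isomorphism by Theorem~\ref{unit}. Hence $\eta_F$ is an isomorphism.

\emph{The counit.} Let $X$ be q-cofibrant. Choose a trivial fibration $q:Q\to\M X$ with $Q$ cellular, and let $r:\LM Q\to X$ be its adjoint. Since $q=\M(r)\,\eta_Q$ and $\eta_Q$ is invertible, $\M(r)$ is a trivial fibration. By \eqref{creates}, so is $r$. Therefore $X$ is a retract of $\LM Q$. By the triangle identity, the counit at $\LM Q$ is the inverse of the isomorphism $\LM(\eta_Q)$. The counit at $X$ is a retract of it, hence an isomorphism.

\emph{The Quillen equivalence.} By \eqref{creates}, $\M$ is a right Quillen functor. Let $F$ be q-cofibrant and let $f:\LM F\to X$ be any morphism. By \eqref{creates} again, $f$ is a weak equivalence if and only if $\M(f)$ is one. Since $\eta_F$ is invertible, this holds if and only if the adjoint $\M(f)\,\eta_F$ of $f$ is a weak equivalence. So the adjunction is a Quillen equivalence.
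\end{proof}

\appendix

\section{The case of \texorpdfstring{$k$}{k}-spaces}
\label{kspaces}

In \cite[Appendix~C]{Moore2}, the analogue of Theorem~\ref{main} for $k$-spaces is deduced from the $\Delta$-generated case, because the proof given there needs the path spaces to be sequential. The proof above does not need this, and it applies directly.

For $k$-spaces, properties (T1), (T3) and (T4) hold with the usual kelleyfication in place of the $\Delta$-kelleyfication. Property (T2) holds when $[0,1]$ is replaced by all compact spaces $K$. Proposition~\ref{left} and Sections~\ref{cellular} and~\ref{compact} do not use (T2), so they are unchanged. In the proof of Theorem~\ref{unit}, take $\xi$ to be defined on an arbitrary compact space $K$. The ordinary product $K\times[0,1]$ is compact, so it is also the product in $k$-spaces, and Theorem~\ref{families} applies as stated. Thus Theorem~\ref{unit} holds for $k$-spaces.

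To state Theorem~\ref{main} for $k$-spaces, one needs the two q-model structures in that setting. Their construction is sketched in \cite[Appendix~C]{Moore2}, and we take them as given. Their fibrations and weak equivalences are as in Theorem~\ref{models}. The one on Moore flows is cofibrantly generated, with the maps $\Gl(\Sph^{n-1})\to\Gl(\Disk^n)$ among the generating cofibrations. This is enough for the small object argument in Lemma~\ref{replacement}, and the rest of Section~\ref{conclusion} is unchanged.

\end{document}
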